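\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathcal Z}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\bits{\{0,1\}}
\def\Col{\operatorname{Col}}
\def\Stab{\operatorname{Stab}}
\def\Fast{\operatorname{Fast}}

\begin{document}

\title[One-way functions and collision resistance]{One-way functions are black-box useless for collision-resistant hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Simon \cite{simon}, collision-resistant hash functions cannot be built from one-way functions in a black-box manner. Couteau, Farshim and Mahmoody \cite{cfm} conjectured that one-way functions can nevertheless help: that some auxiliary primitive yields collision resistance together with a one-way function, but not on its own. We disprove this for auxiliary primitives defined by security games, by showing that any such primitive already yields a one-way function. For fully black-box reductions the game may be arbitrary. For relativizing reductions it may be any search game or any game with an efficient challenger.
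\end{abstract}

\maketitle

\section{Introduction}

A family of shrinking functions is collision-resistant if no efficient algorithm, given a random member of the family, can find two inputs with the same image. Such a family gives a one-way function. Simon \cite{simon} showed that the converse has no black-box proof: an oracle which samples random collisions destroys every hash family, and yet does not invert a random permutation.

Simon's theorem has been extended to several stronger starting points, including trapdoor permutations \cite{hhrs} and indistinguishability obfuscation \cite{as}; see also \cite{bd}. Each of these results concerns a particular list of primitives. Results of this kind cannot in general be combined, since two primitives which are separately insufficient for a task may be sufficient together.

To address this, Couteau, Farshim and Mahmoody \cite{cfm} called a primitive \emph{black-box useless} for a task if it can be removed from every black-box construction for that task, whatever auxiliary primitive $\Z$ the construction also uses. Otherwise it is \emph{black-box helpful}. They conjectured that one-way functions are useless for key agreement, and proved special cases. For collision-resistant hashing they conjectured the opposite, that one-way functions are helpful, and derived two relaxations of this statement from a further conjecture about Simon's oracle. One reason to find helpfulness plausible is the result of Holmgren and Lombardi \cite{hl} that suitable pairs of exponentially hard one-way functions do give collision resistance.

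In this paper we show that one-way functions are in fact useless for collision-resistant hashing. If $\Z$ and a one-way function together give a collision-resistant family, then $\Z$ alone gives a one-way function, which can be substituted for the one that was assumed. We prove this for fully black-box reductions (Theorem \ref{fully}) and for relativizing reductions (Theorem \ref{relative}), and the weaker distributional form of collision resistance is enough. The security of $\Z$ is assumed throughout to be defined by a game; Remark \ref{vacuous} explains why some such assumption is needed. Simon's separation of hashing from one-way functions is the case in which $\Z$ is trivial. We make no claim about key agreement, or about the two relaxed conjectures of \cite{cfm}.

Here is an informal account of the argument. As in the treatment of key agreement in \cite{cfm}, we may suppose that functions built from $\Z$ can be inverted on most inputs. We wish to break $\Z$ by running the security reduction of the hash family. For this we must supply a function $f$ and a collision finder. Both have to be efficient, and the collision finder must not enable the reduction to invert $f$. As the reduction makes a bounded number of queries, $f$ can simply look up its values in a random table $t$ of $N$ bits, where $N$ is a large polynomial.

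There are two obvious collision finders. The first is Simon's. Its output distribution hardly changes when a random entry of $t$ is overwritten, so it does not help to invert $f$, but it is not efficient. The second hands the hash key and the whole of $t$ to our inverter. This is efficient, but the inverter only has to work on typical inputs, and the reduction may choose its keys adaptively. Suppose for instance that certain rare keys encode a value $y$ and a number $i$. The inverter could fail on such a key exactly when the $i$th bit of the address of $y$ in the table is $1$, and its failures would then invert $f$.

We therefore decide whether to answer a key while looking at only a small part of the table. We evaluate the hash function on $M$ random inputs, keep the bits of $t$ that were read, and try out the inverter with all other bits replaced by fresh random ones. If it fails, we refuse the key. For $M \ll N$ this decision is insensitive to a random entry of $t$.

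If the trial succeeds, the inverter works for most values of the unread bits. It may still fail for their true values, since the key can be correlated with them. However, a key is short, and concentration of measure on the cube is strong enough to survive a union bound over all keys. So a table on which the inverter works can be reached by changing about $\sqrt N$ unread bits, and an increment argument finds it efficiently. Each unread bit is used by at most about a $1/M$ fraction of the inputs. For $M \gg \sqrt N$ the changes thus have little effect on a random collision. In the range $\sqrt N \ll M \ll N$ we obtain a collision finder with both of the required properties.

The separate tools are known. Learning frequently asked queries goes back to Impagliazzo and Rudich \cite{ir} (see also \cite{bm}), the insensitivity of random collisions to Simon \cite{simon}, and sampling preimages with an inverter to Impagliazzo and Luby \cite{il}. The increment argument is the tampering algorithm of Mahloujifar and Mahmoody \cite{mm}, which builds on \cite{kkr} and was developed further in \cite{emm}. We prove the versions that we need.

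\section{A precise formulation}

We write $\Delta$ for total variation distance. Implied constants in $O(\cdot)$ are absolute. Adversaries are uniform probabilistic algorithms, security is required for all large values of the security parameter, and one-way functions are length-preserving. We use one standard result without proof, namely Yao's amplification theorem \cite{yao}, \cite[Chapter 2]{goldreich}. It states that if $F_n$ is computable in polynomial time, and for some polynomial $p$ every efficient algorithm fails to invert $F_n$ with probability at least $1/p(n)$ for all large $n$, then a one-way function can be built from $F$. Both the construction and its proof are black-box.

\begin{definition}[Primitive]
A \emph{primitive} $\Z$ consists of a class of functions $z:\bits^*\to\bits^*$, called \emph{implementations}, a \emph{challenger}, and a threshold $\tau(\lambda)\in[0,1]$. The challenger is a randomized interactive procedure, not necessarily efficient. It is given $1^\lambda$ and oracle access to $z$, exchanges messages with an adversary, and declares whether the adversary has won. The \emph{advantage} of the adversary is its probability of winning minus $\tau(\lambda)$. We call $\Z$ \emph{standard} if $\tau=0$, or if the challenger runs in time polynomial in $\lambda$ and the length of the messages it receives.
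\end{definition}

\begin{definition}[Hash construction]
A \emph{hash construction} is a pair $(G,h)$ of polynomial-time algorithms with access to a length-preserving function $f$ and an oracle $z$. On input $1^n$, the randomized algorithm $G$ outputs a key $k\in\bits^{\kappa}$. For every $k\in\bits^\kappa$, the deterministic algorithm $h$ computes a function $h_k$ on $\bits^{m}$. The lengths $\kappa=\kappa(n)$ and $m=m(n)$ are polynomially bounded and computable in polynomial time.

Let $\Col(h_k)$ be the law of $(w,w')$, where $w$ is uniform in $\bits^m$ and $w'$ is uniform in $h_k^{-1}(h_k(w))$. The \emph{error} of a randomized procedure $A$ at $n$ is
$$ \E_{k\leftarrow G(1^n)}\ \Delta\bigl(A(k),\Col(h_k)\bigr).$$
An \emph{attacker} is an arbitrary function $A(k,\rho)$, with values in $\bits^{2m}\cup\{\bot\}$, regarded as a randomized procedure with coins $\rho\in\bits^{2m+n}$.
\end{definition}

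A family is \emph{distributionally collision-resistant} \cite{di}, \cite{bhky} if, for some polynomial $p$, every efficient procedure has error at least $1/p(n)$ for all large $n$. If $h_k$ shrinks its input, then $w\neq w'$ with probability at least $1/2$, so a procedure with error at most $1/4$ finds a collision with probability at least $1/4$. Hence the hypotheses below are satisfied, in particular, by constructions of ordinary collision-resistant families.

\begin{definition}[Fully black-box reduction]\label{fbb}
A hash construction has a \emph{fully black-box reduction to one-way functions and $\Z$} if there are a polynomial $q=q(n)$, a constant $a>0$, and probabilistic oracle algorithms $R_1,R_2$ running in time $q$, with the following property. For all large $n$, all $f$, all implementations $z$, and all attackers\footnote{Fixing the number of coins of the attacker only makes this definition easier to satisfy.} $A$ of error at most $1/q$, at least one of the following holds.
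\begin{itemize}
\item (Inversion) For some $\lambda\geq n^a$, the algorithm $R_1^{f,z,A}(1^n,f(x))$ finds a preimage of $f(x)$ with probability at least $1/q$, where $x$ is uniform in $\bits^\lambda$.
\item (Attack on $\Z$) The adversary $R_2^{f,z,A}(1^n)$, which chooses a parameter $\lambda\geq n^a$ and plays against the challenger, has expected advantage at least $1/q$.
\end{itemize}
\end{definition}

\begin{theorem}[Uselessness, fully black-box version]\label{fully}
Let $\Z$ be any primitive, and suppose that some hash construction has a fully black-box reduction to one-way functions and $\Z$. Then there are polynomials $p,p'$, a family of functions $F_n^z$ computable in polynomial time with oracle $z$, and a probabilistic polynomial-time oracle algorithm $R$, with the following property. For all large $n$, all implementations $z$, and all $I$ which invert $F_n^z$ on a uniform input with probability at least $1-1/p(n)$, the adversary $R^{z,I}(1^n)$ plays at a parameter $\lambda\ge n^a$ and has expected advantage at least $1/p'(n)$.
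\end{theorem}

By Yao's theorem, this is a fully black-box construction of a one-way function from $\Z$. Substituting it for $f$ gives a hash family whose construction and security proof use only $\Z$.

The second version needs no assumption on the form of the construction or of its security proof. Say that $\Z$ \emph{exists relative to} an oracle $X$ if some implementation is computable in polynomial time with oracle $X$, and the advantage against it of every polynomial-time adversary with oracle $X$ is bounded above by a negligible function. Following \cite{rtv}, an implication between primitives \emph{relativizes} if it holds relative to every oracle.

\begin{theorem}[Uselessness, relativizing version]\label{relative}
Let $\Z$ be a standard primitive. Let $X$ be an oracle relative to which $\Z$ exists and one-way functions do not. Then there is an oracle $W$ such that, relative to $(X,W)$, both $\Z$ and one-way functions exist, but distributionally collision-resistant families do not.
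\end{theorem}

\begin{corollary}\label{cor}
Let $\Z$ be standard, and let $\mathcal P$ be any cryptographic task which implies distributional collision resistance relative to every oracle. If $\Z$ and one-way functions together imply $\mathcal P$ relative to every oracle, then so does $\Z$ alone.
\end{corollary}

\begin{proof}
By Theorem \ref{relative}, one-way functions exist relative to every oracle relative to which $\Z$ exists.
\end{proof}

Besides collision-resistant hashing, this applies for instance to two-message statistically hiding commitments \cite[Theorem 4]{bhky}.

\begin{remark}\label{vacuous}
The abstract framework of \cite{rtv} allows ``breaking'' a primitive to be an arbitrary relation. In that generality, helpfulness for relativizing implications holds for an empty reason. Let the only implementation of $\Z$ be a PSPACE-complete language $L$. Declare an adversary successful if it computes a function $Y$ such that, relative to $(L,Y)$, one-way functions exist and collision-resistant families do not. This $\Z$ exists relative to $L$, where there is no collision resistance. Yet wherever $\Z$ and one-way functions both exist, collision resistance does too, as one sees by taking $Y$ to be the oracle itself. The same trick applies to key agreement. This is why we work with games.
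\end{remark}

Both theorems come from a finite statement about hash functions which consult a random table. Let $D\geq 16$ be a power of two, and put $N:=D^{16}$.

\begin{definition}[Local family]
A \emph{$D$-local family} has a key length $\kappa\leq D$ and an input length $m\leq D/2$. For each key $k\in\bits^\kappa$ and \emph{table} $t\in\bits^N$ it specifies a function $h_{k,t}$ on $\bits^m$. The value $h_{k,t}(w)$ is computed from $k$ and $w$ by a deterministic procedure which adaptively reads at most $D$ bits of $t$. The family also specifies a key distribution $\mathcal K_t$, which may depend on $t$ in any way. For $J\subseteq\{1,\dots,N\}$, the \emph{weight} $p_{k,t}(J)$ is the probability that the evaluation of $h_{k,t}$ on a uniform input reads some position in $J$.
\end{definition}

\begin{definition}[Puzzles]
A random \emph{puzzle} for $(k,t)$ is the tuple
$$ (k,\ t,\ h_{k,t}(w),\ U,\ Uw),$$
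where $w\in\bits^m$ and $j\in\{1,\dots,D\}$ are uniform and $U$ is a uniform $j\times m$ matrix over ${\bf F}_2$. A \emph{solution} is any $w'$ with $h_{k,t}(w')=h_{k,t}(w)$ and $Uw'=Uw$. Given a possibly randomized \emph{solver} $I$, let $\beta(k,t)$ be the probability that $I$ fails to solve a random puzzle for $(k,t)$.

To \emph{probe} $(k,t)$, evaluate $h_{k,t}$ on $D^{11}$ independent uniform inputs, and let $S$ be the set of positions read. A \emph{scrambled table} $t^*$ agrees with $t$ on $S$ and has fresh uniform bits elsewhere. We set $\beta^*:=\E\,\beta(k,t^*)$, where $t$ is uniform and $k\leftarrow\mathcal K_t$.
\end{definition}

\begin{theorem}[Stable and fast collision samplers]\label{core}
For every $D$-local family and every solver $I$ there are randomized procedures $\Stab_t(k)$ and $\Fast_t(k)$, with values in $\bits^{2m}\cup\{\bot\}$, with the following properties.
\begin{itemize}
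\item (Accuracy) For uniform $t$ and $k\leftarrow\mathcal K_t$,
\begin{equation}\label{accuracy}
\E\,\Delta\bigl(\Stab_t(k),\Col(h_{k,t})\bigr)\leq D^4\beta^*.
\end{equation}
\item (Stability) For every key $k$, and all tables $t,t'$ which agree outside a set $J$,
\begin{equation}\label{stability}
\Delta\bigl(\Stab_t(k),\Stab_{t'}(k)\bigr)\leq 2D^{11}p_{k,t}(J).
\end{equation}
\item (Efficiency) $\Fast$ is a fixed algorithm which runs in time $D^{O(1)}$, given $k$, $t$, and access to $I$ and the evaluation procedure.
\item (The samplers are close on every key) For all but an $O(1/D)$ fraction of tables $t$,
\begin{equation}\label{close}
\max_{k\in\bits^\kappa}\Delta\bigl(\Stab_t(k),\Fast_t(k)\bigr)=O(1/D).
\end{equation}
\end{itemize}
\end{theorem}

Only the first property involves the quality of the solver. We prove Theorem \ref{core} in Section \ref{core-sec}. First we use it to build the pair $(f,A)$ on which a reduction will be run.

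\begin{lemma}[A simulated world]\label{world}
Let $(G,h)$ be a hash construction whose running time and lengths are at most $q=q(n)\geq n$. Let $D=D(n)\geq\max(16,2q)$ be a polynomially bounded, efficiently computable power of two, and put $b:=13\log_2D$. Then there is a family $F_n^z$, computable in polynomial time with oracle $z$, such that for every oracle $z$, every $n$, and every possibly randomized $I$, there is a random pair $(f,A)$ with the following properties.
\begin{itemize}
\item (Shape) The values $f(x)\in\bits^{|x|}$ are uniform and independent, except that inputs of the same length $\lambda\in(b,q]$ with the same first $b$ bits share a value. The values on inputs longer than $q$ are independent of $A$ and the other values jointly.
\item (Simulation) A fixed stateful algorithm with access to $z$ and $I$ simulates $(f,A)$ exactly, in time polynomial in $n$ and the total length of the queries.
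\item (Attack) If $I$ inverts $F_n^z$ with probability at least $1-D^{-5}$, then the attacker $A$ has expected error $O(1/D+2^{-n/2})$.
\item (One-wayness) Let $2b\leq\lambda\leq q$ and $Q\geq1$. Any algorithm making at most $Q$ queries to $(f,A)$, however inefficient otherwise, inverts $f$ on a uniform $\lambda$-bit input with probability $O(Q/D)$, on average over $(f,A)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof assuming Theorem \ref{core}]
For each $\lambda\leq q$, reserve $2^{\min(\lambda,b)}$ disjoint \emph{cells} of $\lambda$ bits in the table. This uses at most $q^2D^{13}\leq N$ bits. For $|x|=\lambda\leq q$, let $f_t(x)$ be the content of the cell of length $\lambda$ addressed by the first $\min(\lambda,b)$ bits of $x$. Running $G$ and $h$ with oracles $f_t$ and $z$ gives a $D$-local family.

Consider the experiment which draws a uniform $t$, a key $k\leftarrow\mathcal K_t$, a scrambled table $t^*$, and a puzzle for $(k,t^*)$. Let $F_n^z$ map the coins of this experiment to the puzzle. Any preimage contains a solution. So $I$ defines a solver, and $\beta^*$ is at most the probability that $I$ fails to invert $F_n^z$.

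Draw $t$ uniformly. Let $f$ equal $f_t$ on inputs of length at most $q$, and be uniformly random on longer inputs. Given $t$, let the values $A(k,\rho)$ be independent samples from $\Fast_t(k)$. The shape property is clear. To simulate $(f,A)$, draw $t$ at the start, and draw each remaining value when it is first requested.

By Cauchy--Schwarz, the empirical law of $K$ independent samples from a law on $T$ points is at expected distance at most $\frac12\sqrt{T/K}$ from that law. Taking $T=2^{2m}+1$ and $K=2^{2m+n}$, we see that for each $k$ the law of $A(k,\rho)$, with $\rho$ uniform, is at expected distance at most $2^{-n/2}$ from $\Fast_t(k)$. The attack property now follows from \eqref{accuracy} and \eqref{close}.

For one-wayness, \eqref{close} allows us to draw the values of $A$ from $\Stab$ instead of $\Fast$, at a cost of $O(Q/D)$. Choose independently a uniform table $t$, a uniform $y\in\bits^\lambda$, and a uniform cell $J$ among the $D^{13}$ cells of length $\lambda$. Let $t'$ be $t$ with $y$ written into $J$. The true inversion experiment is the run on input $y$ with table $t'$. We compare it with the run on input $y$ with table $t$, whose law does not depend on $J$.

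Couple the two runs optimally, one query at a time, until they first differ. The probability that they ever differ is at most the expected sum, along the run with table $t$, of the distances between the two possible laws of each answer. A query to $f$ reads $J$ with probability at most $D^{-13}$. An evaluation of $h_{k,t}$ meets at most $D$ cells, so $\E_J\,p_{k,t}(J)\leq D^{-12}$ for every $k$ and $t$. By \eqref{stability}, a query to $A$ therefore contributes at most $2/D$. Thus the runs differ with probability $O(Q/D)$.

If the runs agree and the inversion succeeds, then either the output of the run with table $t$ addresses $J$, or $y$ already occurs in a cell of $t$. These events have total probability at most $D^{-13}+D^{13}2^{-\lambda}\leq 2D^{-13}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fully} assuming Theorem \ref{core}]
Enlarging $q$ in Definition \ref{fbb}, we may assume that it satisfies the hypothesis of Lemma \ref{world}. Let $D$ be the least power of two which is at least $q^5$. Take $F$ from that lemma, and put $p:=(2q^5)^5\geq D^5$. The adversary $R$ runs $R_2$ with the simulated pair $(f,A)$.

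Let $n$ be large. By Markov's inequality, the error of $A$ exceeds $1/q$ with probability $O(q/D)$. Since $R_1$ has to write down its output, it can only invert at lengths $\lambda\leq q$. For each $\lambda\in[n^a,q]$ we have $\lambda\geq 2b$, so its mean success probability is $O(q/D)$. By Markov's inequality and a union bound over $\lambda$, the first alternative in Definition \ref{fbb} holds with probability $O(q^3/D)$.

Hence, with probability $1-O(q^{-2})$ over $(f,A)$, the advantage of $R_2$ is at least $1/q$. It is always at least $-1$. The advantage of $R$ is its mean, which is at least $1/q-O(q^{-2})\geq 1/(2q)$.
\end{proof}

\section{Proof of Theorem \ref{core}}\label{core-sec}

Fix the local family and the solver. We need three lemmas. The first says that positions of small weight have little influence on a random collision.

\begin{lemma}[Light changes preserve collisions]\label{light}
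If $t$ and $t'$ agree outside $J$, then for every key $k$,
$$\Delta\bigl(\Col(h_{k,t}),\Col(h_{k,t'})\bigr)\leq 3p_{k,t}(J).$$
\end{lemma}

\begin{proof}
The two evaluations of an input coincide until they first read a position in $J$. So the set $V$ of inputs which never read $J$ is the same for both tables, and the two functions agree on $V$. Its density is $1-p$, where $p:=p_{k,t}(J)$.

For each value $y$, let $a_y$ be the number of its preimages in $V$. Let $c_y$ be the number of its preimages outside $V$ under $h_{k,t}$, plus the number outside $V$ under $h_{k,t'}$. Both collision laws give mass at least $2^{-m}/(a_y+c_y)$ to each of the $a_y^2$ pairs of preimages in $V$. Their common mass is therefore at least
$$2^{-m}\sum_{y:\,a_y>0}\frac{a_y^2}{a_y+c_y}\geq 2^{-m}\sum_y(a_y-c_y)=(1-p)-2p. \qedhere$$
\end{proof}

The second is the sampling argument of Impagliazzo and Luby \cite{il}. We need it for each pair $(k,t)$ separately, because $\beta(k,t)$ is a quantity that can be estimated efficiently.

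\begin{lemma}[Solving puzzles gives collisions]\label{sample}
There is an algorithm which, given any $k$ and $t$, runs in time $D^{O(1)}$ and produces an output whose law is within $4/D+D^2\beta(k,t)$ of $\Col(h_{k,t})$.
\end{lemma}

\begin{proof}
Choose $w$ uniformly and put $y:=h_{k,t}(w)$. For $j=D,D-1,\dots,1$ in turn, perform $D^3$ trials. In each trial, choose a uniform $j\times m$ matrix $U$ and a uniform $v\in\bits^j$, and run $I(k,t,y,U,v)$. The trial \emph{returns} the answer $w'$ if $h_{k,t}(w')=y$ and $Uw'=v$. Output $(w,w')$ for the first $w'$ returned, or $\bot$ if there is none.

Fix $w$, and let $Y:=h_{k,t}^{-1}(y)$ and $\mu_j:=2^{-j}|Y|$. Let $j_0$ be the least integer with $\mu_{j_0}\leq D^{-2}$. Then $1\leq j_0\leq m+2\log_2D\leq D$ and $\mu_{j_0}>D^{-2}/2$. Let $\beta_j(w')$ be the failure probability of $I$ on a puzzle made from $w'$ and $j$, and let $\beta_{j,y}$ be its average over $w'\in Y$.

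A trial at level $j$ returns a given $w'\in Y$ with probability
$$2^{-j}\,\P\bigl(I(k,t,y,U,Uw')=w'\bigr).$$
This puzzle has a second solution with probability at most $\mu_j$. So the displayed quantity lies between $2^{-j}(1-\mu_j-\beta_j(w'))$ and $2^{-j}$. For $j\geq j_0$, call a trial \emph{perfect} if it returns each element of $Y$ with probability exactly $2^{-j}$. An actual trial is within $\mu_j(\mu_j+\beta_{j,y})$ of a perfect one. Replacing all trials at levels $j\geq j_0$ by perfect trials thus changes the output law by at most
$$D^3\sum_{j=j_0}^D\mu_j(\mu_j+\beta_{j,y})\leq\frac{4}{3D}+D\sum_{j=1}^D\beta_{j,y}.$$
The perfect trials return nothing with probability at most $(1-\mu_{j_0})^{D^3}\leq e^{-D/2}\leq 2/D$. Otherwise the first element returned is uniform in $Y$. The lemma follows by averaging over $w$, since $\sum_j\beta_{j,y}$ has mean $D\beta(k,t)$.
\end{proof}

The third lemma uses the algorithm of \cite{mm}. What matters for us is that its failure probability is exponentially small, although its running time is polynomial.

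\begin{lemma}[Repairing a table]\label{repair}
Let $N'\leq N$ and $g:\bits^{N'}\to[0,1]$. Suppose that for any $u$ we can toss a coin which shows heads with probability $g(u)$. There is an algorithm, running in time $D^{O(1)}$, which maps $u$ to a string $u'$ and has the following property. If $\E g\leq D^{-3}$ and $u$ is uniform, then with probability $1-O(e^{-D^2/18})$ we have $g(u')\leq 2D^{-3}$, and $u'$ differs from $u$ in at most $2D^9$ positions.
\end{lemma}

\begin{proof}
Put $\eta:=D^{-12}$. We choose $u'_1,u'_2,\dots$ in order. Let $g_i$ be the mean of $g$ over strings beginning with $u'_1,\dots,u'_i$. Then
$$g_i=g_{i-1}+(2u'_i-1)\delta_i,$$
where $\delta_i$ is half the difference between the means for $u'_i=1$ and $u'_i=0$. At step $i$, estimate each of these two means from $D^{26}$ tosses at independent uniform completions, and let $\hat\delta_i$ be the resulting estimate of $\delta_i$.
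\begin{itemize}
\item (Free step) If $|\hat\delta_i|\leq2\eta$, set $u'_i:=u_i$.
\item (Forced step) Otherwise, choose $u'_i$ so that $(2u'_i-1)\hat\delta_i<0$.
\end{itemize}
By Hoeffding's inequality, $|\hat\delta_i-\delta_i|\leq\eta$ for all $i$, except with probability $4Ne^{-2D^2}$. In that case every forced step decreases $g_i$ by at least $\eta$, and every free step has $|\delta_i|\leq3\eta$.

Let $\xi_i:=(2u_i-1)\delta_i$ if step $i$ is free and $|\delta_i|\leq3\eta$, and let $\xi_i:=0$ otherwise. The bit $u_i$ is independent of $\delta_i$, $\hat\delta_i$ and all earlier steps. So the $\xi_i$ are martingale differences bounded by $3\eta$, and Azuma's inequality gives
$$\P\Bigl(\sum_i\xi_i>D^{-3}\Bigr)\leq\exp\Bigl(-\frac{D^{-6}}{18N\eta^2}\Bigr)=e^{-D^2/18}.$$
Outside the two exceptional events, if there are $r$ forced steps, then
$$0\leq g(u')\leq\E g+\sum_i\xi_i-r\eta\leq 2D^{-3}-r\eta.$$
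This gives both $g(u')\leq2D^{-3}$ and $r\leq2D^9$.
\end{proof}

We can now define the two samplers. On key $k$ and table $t$ they share their first two steps.

\begin{itemize}
\item Step 1. Probe $(k,t)$, obtaining a set $S$.
\item Step 2. With this $S$, draw $D^4$ independent scrambled tables $t^*$, and for each of them a random puzzle for $(k,t^*)$. Run $I$ on these puzzles. If it fails on any of them, output $\bot$ and halt.
\item Step 3 for $\Stab$. Output an independent sample from $\Col(h_{k,t})$.
\item Step 3 for $\Fast$. Keep the bits of $t$ in $S$ fixed. Apply the algorithm of Lemma \ref{repair} to the remaining bits, with $g=\beta(k,\cdot)$, obtaining a table $t'$. Output the result of the algorithm of Lemma \ref{sample} on $(k,t')$.
\end{itemize}

A coin for $g$ is tossed by making a puzzle, running $I$ and checking its answer. Thus $\Fast$ is efficient.

When $t$ is uniform and $k\leftarrow\mathcal K_t$, each puzzle in Step 2 causes a failure with probability $\beta^*$. A union bound gives \eqref{accuracy}.

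Next, suppose that two tables agree outside $J$. With the same coins, Steps 1 and 2 proceed identically for them unless the probe reads a position in $J$. This has probability at most $D^{11}p_{k,t}(J)$. By Lemma \ref{light}, Step 3 of $\Stab$ adds at most $3p_{k,t}(J)$ to the distance. This proves \eqref{stability}.

It remains to prove \eqref{close}. For the analysis, run the repair algorithm even when Step 2 fails. Let $\bar\beta$ be the mean of $\beta(k,\cdot)$ over the tables which agree with $t$ on $S$. We consider three bad events.
\begin{itemize}
\item[(a)] Step 2 is passed although $\bar\beta>D^{-3}$.
\item[(b)] Some position $i\notin S$ has $p_{k,t}(\{i\})>D^{-10}$.
\item[(c)] We have $\bar\beta\leq D^{-3}$, but the conclusion of Lemma \ref{repair} fails.
\end{itemize}
For every $k$ and $t$, event (a) has probability at most $(1-D^{-3})^{D^4}\leq e^{-D}$, and event (b) has probability at most $N(1-D^{-10})^{D^{11}}\leq Ne^{-D}$.

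For (c), fix a key $k$ and let $t$ be uniform. Given the inputs used in the probe and the bits that it read, the bits outside $S$ are still uniform. So by Lemma \ref{repair}, the probability of (c), averaged over $t$, is $O(e^{-D^2/18})$. Call $t$ \emph{good} if for every key the probability of (c) given $t$ is at most $1/D$. By Markov's inequality and a union bound over the at most $2^D$ keys, the fraction of tables which are not good is
$$O\bigl(D2^De^{-D^2/18}\bigr)=O(1/D).$$

Now fix a good $t$ and any $k$, and use the same coins for Steps 1 and 2 of both samplers. The bad events have total probability $O(1/D)$, and they are decided before the final sample is drawn. If Step 2 fails, both outputs are $\bot$. Suppose that Step 2 is passed and no bad event occurs. Then $\beta(k,t')\leq2D^{-3}$, so by Lemma \ref{sample} the output of $\Fast$ is within $6/D$ of $\Col(h_{k,t'})$. The set $J$ on which $t'$ differs from $t$ avoids $S$ and has at most $2D^9$ elements, so
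$$p_{k,t}(J)\leq 2D^9\cdot D^{-10}=2/D.$$
By Lemma \ref{light}, $\Col(h_{k,t'})$ is within $6/D$ of $\Col(h_{k,t})$, which is the law of the output of $\Stab$. This proves \eqref{close}, and with it Theorem \ref{core}. \qed

\section{The relativizing version}

We now prove Theorem \ref{relative}. A table of polynomial size is not one-way against all efficient adversaries. We therefore use Lemma \ref{world} at a sparse sequence of parameters, with tables of larger and larger polynomial size. Each stage can be simulated in some polynomial time, and we place it far enough out that $\Z$ is already secure against that simulation.

Fix $X$, and an implementation $z$ which is efficient and secure relative to $X$. The next lemma is the only place where we use that $\Z$ is standard.

\begin{lemma}[Simulated oracles preserve security]\label{preserve}
For each $\lambda$, let $W_{\lambda,1},\dots,W_{\lambda,r(\lambda)}$ be randomly chosen oracles, where $r$ is a polynomial. Suppose that a single stateful algorithm with oracle $X$, given $1^\lambda$ and $i$, simulates $W_{\lambda,i}$ exactly, in time polynomial in $\lambda$ and the total length of the queries. Then for every polynomial-time adversary $M$ and every $j\geq1$,
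$$\max_i\ \P\bigl(M^{X,W_{\lambda,i}}\hbox{ has advantage greater than }\lambda^{-j}\hbox{ at parameter }\lambda\bigr)$$
is negligible in $\lambda$.
\end{lemma}

\begin{proof}
Suppose that the maximum is at least $\lambda^{-d}$ for infinitely many $\lambda$. If $\tau=0$, then advantages are non-negative. Guessing $i$ and simulating the oracle then gives non-negligible advantage, a contradiction.

Suppose instead that the challenger is efficient. Start $\lambda^{d+1}$ independent simulations of each $W_{\lambda,i}$. For each copy, estimate the winning probability of $M$ by running $\lambda^{2j+1}$ games internally. Then play the real game with the copy that has the highest estimate, continuing its simulation. Since the simulations are exact, we may regard the copies as oracles drawn in advance. For the values of $\lambda$ in question, with all but exponentially small probability, some copy has advantage greater than $\lambda^{-j}$ and all estimates are accurate to within $\lambda^{-j}/4$. The chosen copy then has advantage at least $\lambda^{-j}/2$. This again contradicts the security of $z$.
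\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
The oracle will be a pair $W=(f,A)$, where $f$ is length-preserving. List all \emph{candidates}, that is, hash families with access to $(X,W)$ and an explicit polynomial bound $q(n)\geq n$ on their running time and lengths, so that each occurs infinitely often. Also list adversaries $M_1,M_2,\dots$, where $M_j$ is halted after $\lambda^j$ steps, so that each polynomial-time machine occurs infinitely often.

Let $E_{j,\lambda}$ be the event that $M_j^{X,W}$ has advantage greater than $\lambda^{-j}$ against $z$ at parameter $\lambda$. Let $E'_{j,\lambda}$ be the event that it inverts $f$ on $\lambda$-bit inputs with probability greater than $\lambda^{-j}$. Both events depend only on the answers of $W$ to queries of length at most $\lambda^j$.

We construct laws $\P_0,\P_1,\dots$ for $W$, and integers $\Lambda_0<\Lambda_1<\cdots$. Under $\P_s$, the restriction of $W$ to queries of length at most $\Lambda_s$ will take finitely many values. On longer queries, $A$ will equal $\bot$ and $f$ will be uniform and independent of that restriction. Initially $\Lambda_0=0$, $f$ is uniform, and $A$ is identically $\bot$.

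\medskip
\noindent\emph{Definition of stage $s$.} Let $q$ be the time bound of the $s$th candidate, and let $D(n)$ be the least power of two which is at least $q(n)^{5s}$. Let $\pi$ be one of the possible restrictions of $W$ to length at most $\Lambda_{s-1}$. Modify the candidate so that it answers such queries from $\pi$, and answers longer queries to $A$ with $\bot$. This is a hash construction with oracles $f$ and $X$. Lemma \ref{world}, with $X$ in the role of $z$, gives a family $F_{n,\pi}$.

The direct product of these finitely many families is computable in polynomial time with oracle $X$. There are no one-way functions relative to $X$. So by Yao's theorem, some efficient algorithm inverts the product with probability at least $1-D^{-5}$ for all $n$ in an infinite set $\mathcal N$. By sampling the other factors itself, it yields an efficient inverter $I_\pi$ for each $F_{n,\pi}$, with the same guarantee on the same set $\mathcal N$.

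For $n>2^{\Lambda_{s-1}}$ define a law $\P_{s,n}$ as follows. Draw $\pi$ from $\P_{s-1}$, and then draw the pair $(f',A')$ which Lemma \ref{world} provides for $\pi$, $n$ and $I_\pi$. Answer queries of length at most $\Lambda_{s-1}$ from $\pi$. On longer queries put $f:=f'$ and
$$A(1^{q(n)}0k\rho):=A'(k,\rho),$$
with $A=\bot$ elsewhere. At parameter $n$ the candidate has no time to query $A'$, so it agrees with its modified version. Also $b\geq\log_2n$, so by the shape property $\P_{s,n}$ and $\P_{s-1}$ agree on queries of length at most $\log_2n$.

We claim that for each $j\leq s$,
\begin{equation}\label{tail}
\sum_{\lambda:\ \lambda^j>\log_2n}\bigl(\P_{s,n}(E_{j,\lambda})+\P_{s,n}(E'_{j,\lambda})\bigr)\longrightarrow0\qquad\hbox{as }n\to\infty.
\end{equation}

\medskip
\noindent\emph{Security of $z$.} Condition on $\pi$, and restrict the oracle to queries of length at most $\lambda^j$. If $n\leq\lambda^j$, then by Lemma \ref{world} this restriction can be simulated in time polynomial in $\lambda$, since $s$ is fixed. If $n>\lambda^j$, then no query reaches $A'$, and $f'$ can be sampled lazily knowing only $\min(b,\lambda^j)$. So for each $\pi$, as $n$ varies, there are at most $2\lambda^j$ different laws, and one algorithm simulates them all. By Lemma \ref{preserve}, $\sup_n\P_{s,n}(E_{j,\lambda})$ is negligible in $\lambda$, and in particular summable. This deals with the first term in \eqref{tail}.

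\medskip
\noindent\emph{One-wayness of $f$.} When $n$ is large, every $\lambda$ in \eqref{tail} is large, and exceeds $\Lambda_{s-1}$. Condition on $\pi$. There are three ranges.
\begin{itemize}
\item If $\lambda^j<n$, then $M_j$ cannot query $A'$. On $\lambda$-bit inputs, $f$ is a random function of the first $\min(\lambda,b)$ bits. The mean probability of inversion is thus $O(\lambda^j2^{-\min(\lambda,b)})$, where $2^b\geq n^{65}>\lambda^{65j}$.
\item If $n^{1/j}\leq\lambda\leq q(n)$, then $\lambda\geq2b$ for large $n$. By Lemma \ref{world} the mean probability of inversion is $O(\lambda^j/D)=O(\lambda^{j-5s})$.
\item If $\lambda>q(n)$, then $f$ is uniform on $\lambda$-bit inputs and independent of the rest of the oracle. The mean probability of inversion is $O(\lambda^j2^{-\lambda})$.
\end{itemize}
For large $n$, each of these bounds is $O(\lambda^{-j-2})$. Markov's inequality gives $\P_{s,n}(E'_{j,\lambda})=O(\lambda^{-2})$, which completes the proof of \eqref{tail}.

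\medskip
\noindent\emph{Passing to the limit.} For $n\in\mathcal N$, the attack property and Markov's inequality show that the probability that $A'$ has error greater than $n^{-s}$ tends to zero as $n\to\infty$. Choose $n_s\in\mathcal N$ so large that this probability, and the sum in \eqref{tail} for each $j\leq s$, are all at most $2^{-s}$. Put $\P_s:=\P_{s,n_s}$, and let $\Lambda_s$ be the length of the queries $1^{q(n_s)}0k\rho$. This completes stage $s$.

Later stages do not change the law of $W$ on queries of length at most $\Lambda_s$, so the laws $\P_s$ have a limit $\P_\infty$. It agrees with $\P_s$ on queries of length at most $\log_2n_{s+1}$. Fix $j$, and group the large values of $\lambda$ according to the stage $s\geq j$ for which
$$\log_2n_s<\lambda^j\leq\log_2n_{s+1}.$$
By the choice of $n_s$, this group contributes at most $2^{-s}$ to $\sum_\lambda\P_\infty(E_{j,\lambda}\cup E'_{j,\lambda})$. By the Borel--Cantelli lemma, almost surely, for every $j$ only finitely many of these events occur. Thus $z$ is secure and $f$ is one-way relative to $(X,W)$.

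Likewise, almost surely the attacker of stage $s$ has error at most $n_s^{-s}$ for all large $s$. Given a candidate with time bound $q$, consider the efficient procedure which, on input $(1^n,k)$, draws $\rho$ and returns $A(1^{q(n)}0k\rho)$. Infinitely many stages are devoted to this candidate. So for every polynomial $p$, the procedure has error less than $1/p(n)$ for infinitely many $n$. Hence no candidate is distributionally collision-resistant, and almost every $W$ has all the required properties.
\end{proof}

\end{document}
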